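\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the scaling limit of heavy tailed Markov renewal processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sohier's theorem that a rescaled heavy tailed Markov renewal process converges in law to the $\ga$-stable regenerative set. We sample the renewal set at exponential times and identify the limit of the sample with a telescoping sum. The proof uses no ergodic theorem, no Tauberian theorem and no functional limit theorem, and it requires nothing of the modulating chain. We then recover the asymptotics of the Markov renewal function and determine the limiting contact set of the critical strip wetting model.
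\end{abstract}

\section{Introduction and main results.}

\subsection{The Markov renewal setup.}

This note is about the large scale behavior of a point process on the integers whose gaps are heavy tailed and modulated by a Markov chain. Let $\cE$ be a measurable space and let $K_{x,dy}(n)$, $n\geq 1$, be kernels on $\cE$ with $\sum_{n\geq1}K_{x,\cE}(n)=1$ for every $x$. Under $\bP_x$, the Markov renewal process $(\tau_k,J_k)_{k\geq0}$ is the Markov chain started from $(0,x)$ with transitions
\begin{equation}
\bP_x\left[\tau_{k+1}-\tau_k=n,\ J_{k+1}\in dy \,\middle|\, (\tau_i,J_i)_{i\leq k}\right]=K_{J_k,dy}(n).
\end{equation}
We write $\tau:=\{\tau_k,\ k\geq0\}$ for the renewal set and $R(x,dy):=\sum_n K_{x,dy}(n)$ for the transition kernel of $J$.

\begin{assum}\label{as}
There are $\ga\in(0,1)$, a slowly varying function $L$ and a function $c$ on $\cE$ with $0<\inf c\leq\sup c<\infty$ such that, as $n\to\infty$ and uniformly in $x\in\cE$,
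\begin{equation}
\bP_x[\tau_1>n]\sim c(x)\frac{L(n)}{n^{\ga}}.
\end{equation}
\end{assum}

Let us compare this with the hypotheses of Sohier \cite[Assumption 1.1]{So13}.
\begin{itemize}
\item There, $\cE$ is a compact Polish space, $K_{x,dy}(n)=k_{x,y}(n)\mu(dy)$, the sum $\sum_n k_{x,y}(n)$ is continuous, and
\begin{equation}\label{local}
k_{x,y}(n)\sim\Phi(x,y)\frac{L(n)}{n^{1+\ga}}
\end{equation}
uniformly on $\cE^2$, with $\Phi$ continuous and strictly positive.
\item These hypotheses imply Assumption \ref{as}. Indeed, for a fixed large $n$ the function $k_{\cdot,\cdot}(n)$ is bounded below by a positive constant, so that $0<\mu(\cE)<\infty$. Integrating \eqref{local} in $y$ and using $\sum_{m>n}L(m)m^{-1-\ga}\sim L(n)n^{-\ga}/\ga$, we get Assumption \ref{as} with
\begin{equation}\label{defc}
c(x)=\frac1\ga\int_{\cE}\Phi(x,y)\mu(dy).
\end{equation}
\item The same lower bound gives Doeblin's condition: for some $\gep>0$ and some probability measure $\nu$,
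\begin{equation}\label{doeblin}
R(x,\cdot)\geq\gep\nu\quad\text{for every }x\in\cE.
\end{equation}
Our main theorem does not use this condition.
\end{itemize}

Let $\gs$ be the $\ga$-stable subordinator, so that $\bE[e^{-\gl\gs_s}]=e^{-s\gl^\ga}$. The closure $\cA_\ga$ of its range is the $\ga$-stable regenerative set. Recall that
\begin{equation}\label{polar}
\bP[1\in\cA_\ga]=0,
\end{equation}
since $\bP[t\in\cA_\ga]$ does not depend on $t>0$ by scaling, and the closed range of a driftless subordinator has zero Lebesgue measure.

We equip closed sets with the Matheron topology \cite{Ma75,FFM85}. On the nonempty closed subsets of $[0,1]$, this is the topology of the Hausdorff distance $\rho$. Set $\tau_{(N)}:=(\tau/N)\cap[0,1]$. The following result contains the main theorem of \cite{So13}, which is Theorem 1.3 there.

\begin{theorem}\label{main}
Under Assumption \ref{as}, for every $x\in\cE$, the set $\tau_{(N)}$ converges in law under $\bP_x$ to $\cA_\ga\cap[0,1]$ as $N\to\infty$.
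\end{theorem}

For i.i.d.\ gaps, this is deduced in \cite{Gi07} from the convergence theorem for regenerative sets of Fitzsimmons, Fristedt and Maisonneuve \cite{FFM85}. Periodic models, where $\cE$ is finite, are treated in \cite{CGZ07} with local renewal estimates. For a continuous state space, Pajor-Gyulai and Sz\'asz \cite{PS10} obtain the limit laws of the age and the residual lifetime, for gaps of scaled type, by perturbing an operator with a spectral gap. The proof in \cite{So13} first finds the asymptotics of the Markov renewal function, using the ergodic theorem and a Tauberian argument, and then matches the result with the generalized arcsine law. One could also prove Skorokhod convergence of the rescaled process $k\mapsto\tau_k$, along the lines of \cite{DR78,JKO09}, and then study the continuity of the range.

Each of these routes for modulated gaps determines how fast renewals accumulate, which depends on the long run behavior of $J$. The set $\tau_{(N)}$ does not need this information. We look instead at the first renewal after an independent exponential time. The Laplace transform of this point is an exact average of ratios in which the factor $c(\cdot)$ cancels, see \eqref{key}, so the averaging measure never has to be identified. Repeating the sampling at a high rate recovers the whole set.

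The ingredients have classical origins. Marking excursions with an independent Poisson process goes back at least to Greenwood and Pitman \cite{GrP80}, and Gnedin and Pitman \cite{GnP05} study regenerative sets through exponential samples. Lambert and Simatos \cite{LS14} prove convergence of regenerative processes by keeping only their large excursions. Formula \eqref{stable} below is the standard first passage identity for a subordinator at an exponential level (see \cite[Chapter 1]{Be99}), and \eqref{key} is a Markov renewal version of it.

The asymptotics of the renewal function \cite[Theorem 1.2]{So13} play no role in our proof, but they follow quickly from the same telescoping sum. We write $\Pi(f):=\int f\,d\Pi$.

\begin{theorem}\label{green}
Suppose that Assumption \ref{as} and \eqref{doeblin} hold, and let $\Pi$ be the invariant probability of $J$. For every $x\in\cE$ and every bounded measurable $f$, as $n\to\infty$,
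\begin{equation}
\frac{L(n)}{n^\ga}\,\bE_x\Big[\sum_{k\geq1}f(J_k)\ind_{\tau_k\leq n}\Big]\to\frac{\Pi(f)}{\Gamma(1+\ga)\Gamma(1-\ga)\,\Pi(c)}.
\end{equation}
\end{theorem}

With $c$ as in \eqref{defc}, this is the constant found in \cite{So13}.

\subsection{Application to the strip wetting model.}

Fix $a>0$. Let $S$ be a centered random walk with finite variance, whose steps have a bounded continuous density $h$ that is positive near $0$. As in \cite{So13}, suppose that $\bP[S_1>a]$ and $\bP[S_1<-a]$ are positive. For the walk, $\bP_x$ denotes the law started from $x$, and $\bP=\bP_0$. The strip wetting model is defined by
\begin{equation}
\frac{d\bP_{N,a,\gb}}{d\bP}:=\frac{1}{Z_{N,a,\gb}}\exp\Big(\gb\sum_{k=1}^N\ind_{S_k\in[0,a]}\Big)\ind_{S_1\geq0,\ldots,S_N\geq0}.
\end{equation}
Let $T:=\inf\{n\geq1,\ S_n\leq a\}$. The critical point $\gb_c$ is defined by requiring $e^{-\gb_c}$ to be the Perron--Frobenius eigenvalue of the kernel $\bP_x[S_T\in dy]$ on $[0,a]$, see \cite{So13,So15}. Thus there is a continuous function $v>0$ on $[0,a]$, which we extend by $0$ to $(-\infty,0)$, such that
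\begin{equation}\label{eigen}
e^{\gb_c}\,\bE_x[v(S_T)]=v(x),\qquad x\in[0,a].
\end{equation}

\begin{theorem}\label{wet}
Under $\bP_{N,a,\gb_c}$, the set $\{k/N,\ 0\leq k\leq N,\ S_k\in[0,a]\}$ converges in law to $\cA_{1/2}\cap[0,1]$.
\end{theorem}

The limit is the zero set of Brownian motion, as in the standard wetting model \cite{DGZ05}. In \cite[Theorem 1.5]{So13} the limit is instead given a nonconstant density with respect to this law. Deuschel and Orenshtein \cite{DO18}, who treat shrinking strips, reported a suspected gap in the proof of that statement. Theorem \ref{wet} shows that the density should be removed. It arises because the weight given in \cite{So13} to the last, incomplete excursion also counts paths that jump below the wall before time $N$.

\subsection{Outline of the paper.}

\begin{enumerate}
\item Section \ref{s2} contains the whole proof of Theorem \ref{main}.
\item Section \ref{s3} proves Theorem \ref{green}.
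\item Section \ref{s4} deduces Theorem \ref{wet} from Theorem \ref{main}.
\end{enumerate}

\section{Convergence of the rescaled renewal set.}\label{s2}

\subsection{Notations.}

Fix $q>0$ and let $\xi_1,\xi_2,\ldots$ be i.i.d.\ exponential variables of rate $q$, independent of everything else. For a closed unbounded set $F\subset[0,\infty)$ containing $0$, define
\begin{equation}
D_0(F):=0,\qquad D_{i+1}(F):=\inf\{t\in F,\ t>D_i(F)+\xi_{i+1}\}.
\end{equation}
These points belong to $F$ and increase to infinity almost surely. Our main step is the convergence of this sample.

\begin{prop}\label{sample}
For every $q>0$ and $x\in\cE$, the sequence $(D_i(\tau/N))_{i\geq0}$ converges in law under $\bP_x$ to $(D_i(\cA_\ga))_{i\geq0}$, in the product topology.
\end{prop}

For $\gl>0$, we set
\begin{equation}
\psi_x(\gl):=\bE_x[1-e^{-\gl\tau_1}],\qquad
m^x_\gl(dy):=\sum_{k\geq0}\bE_x[e^{-\gl\tau_k};\,J_k\in dy].
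\end{equation}
The measure $m^x_\gl$ is finite because $\tau_k\geq k$. By the Markov property,
\begin{equation}\label{tele}
\int_\cE\psi_y(\gl)\,m^x_\gl(dy)=\sum_{k\geq0}\bE_x[e^{-\gl\tau_k}-e^{-\gl\tau_{k+1}}]=1.
\end{equation}

\subsection{Proof of Proposition \ref{sample}.}

Assumption \ref{as} enters only through the next lemma.

\begin{lem}\label{abel}
As $\gl\searrow0$, uniformly in $x\in\cE$, $\ \psi_x(\gl)\sim\Gamma(1-\ga)\,c(x)\,\gl^\ga L(1/\gl)$.
\end{lem}

\begin{proof}
We have $\psi_x(\gl)=(1-e^{-\gl})\sum_{n\geq0}e^{-\gl n}\bP_x[\tau_1>n]$. Given $\gd>0$, choose $n_0\geq 1$ such that $\bP_x[\tau_1>n]$ lies between $(1\pm\gd)c(x)L(n)n^{-\ga}$ for all $n\geq n_0$ and all $x$. The terms $n<n_0$ contribute at most $n_0\gl=o(\gl^\ga L(1/\gl))$. For the others, apply the standard Abelian estimate \cite[Corollary 1.7.3]{BGT87}
\[
\sum_{n\geq n_0}e^{-\gl n}L(n)n^{-\ga}\sim\Gamma(1-\ga)\gl^{\ga-1}L(1/\gl).
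\]
Since $\inf c>0$ and $\gd$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sample}]
\emph{The first point of the discrete sample.} Fix $\gl>0$ and put $\theta:=\gl/N$ and $\eta:=(\gl+q)/N$. We have $D_1(\tau/N)=\tau_{k+1}/N$ when $\tau_k\leq N\xi_1<\tau_{k+1}$. Integrating over $\xi_1$ and using the Markov property, we get
\[
\begin{split}
\bE_x[e^{-\gl D_1(\tau/N)}]
&=\sum_{k\geq0}\bE_x\left[e^{-\theta\tau_{k+1}}\left(e^{-q\tau_k/N}-e^{-q\tau_{k+1}/N}\right)\right]\\
&=\sum_{k\geq0}\bE_x\left[e^{-\eta\tau_k}\left(\psi_{J_k}(\eta)-\psi_{J_k}(\theta)\right)\right].
\end{split}
\]
By \eqref{tele}, $\psi_y(\eta)m^x_\eta(dy)$ is a probability measure, and the last display reads
\begin{equation}\label{key}
\bE_x[e^{-\gl D_1(\tau/N)}]=1-\int_\cE\frac{\psi_y(\theta)}{\psi_y(\eta)}\;\psi_y(\eta)\,m^x_\eta(dy).
\end{equation}
By Lemma \ref{abel}, the ratio tends to $(\gl/(\gl+q))^\ga$ uniformly in $y$. Hence, uniformly in $x$,
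\begin{equation}\label{one}
\bE_x[e^{-\gl D_1(\tau/N)}]\to\phi(\gl):=1-\Big(\frac{\gl}{\gl+q}\Big)^{\ga}.
\end{equation}

\emph{The first point of the limiting sample.} Let $\zeta:=\inf\{s,\ \gs_s>\xi_1\}$, so that $D_1(\cA_\ga)=\gs_\zeta$. Split $\gl^{-\ga}=\bE\int_0^\infty e^{-\gl\gs_s}ds$ at time $\zeta$. The part before $\zeta$ equals
\[
\int_0^\infty\bE[e^{-\gl\gs_s}\ind_{\gs_s\leq\xi_1}]\,ds=\int_0^\infty\bE[e^{-(\gl+q)\gs_s}]\,ds=(\gl+q)^{-\ga}.
\]
By the strong Markov property, the part after $\zeta$ equals $\bE[e^{-\gl\gs_\zeta}]\gl^{-\ga}$. Therefore
\begin{equation}\label{stable}
\bE[e^{-\gl D_1(\cA_\ga)}]=\phi(\gl).
\end{equation}

\emph{The following points.} Given $\xi_1,\ldots,\xi_i$, the point $D_i(\cA_\ga)$ is the value of $\gs$ at a stopping time. So the increments of $(D_i(\cA_\ga))_i$ are i.i.d.\ with Laplace transform $\phi$. In the same way, $ND_i(\tau/N)$ is the value of $\tau$ at a stopping index $\ell$. Conditionally on the process up to $\ell$ and on $\xi_1,\ldots,\xi_i$, the next increment has the law of $D_1(\tau/N)$ under $\bP_{J_\ell}$. Since \eqref{one} is uniform in the starting state, successive conditionings give, for all $\gl_1,\ldots,\gl_p>0$,
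\[
\bE_x\Big[\prod_{i=1}^p e^{-\gl_i(D_i(\tau/N)-D_{i-1}(\tau/N))}\Big]\to\prod_{i=1}^p\phi(\gl_i).
\]
The continuity theorem for Laplace transforms concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

Set $F^q:=\{D_i(F),\ i\geq0\}\cap[0,1]$. For large $q$ this finite set is close to $F\cap[0,1]$, with an error bound that does not depend on $F$.

\begin{lem}\label{approx}
For every closed unbounded $F\subset[0,\infty)$ containing $0$ and every $\gd>0$,
\begin{equation}
\bP\left[\rho(F^q,F\cap[0,1])>\gd\right]\leq(1+q)e^{-q\gd}.
\end{equation}
\end{lem}

\begin{proof}
Clearly $F^q\subset F\cap[0,1]$. Conversely, let $t\in F\cap[0,1]$ and choose $i$ with $D_i\leq t<D_{i+1}$. Then $D_i\in F^q$ and $\xi_1+\cdots+\xi_i\leq D_i\leq1$. Moreover $t-D_i\leq\xi_{i+1}$, by the definition of $D_{i+1}$. So the probability is at most
\[
\sum_{i\geq0}\bP[\xi_1+\cdots+\xi_i\leq1]\,\bP[\xi_{i+1}>\gd]=(1+q)e^{-q\gd}.\qedhere
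\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On increasing unbounded sequences with $t_0=0$, the map $(t_i)\mapsto\{t_i,\ i\geq0\}\cap[0,1]$ is continuous at every sequence that avoids $1$. Indeed, if $t_p<1<t_{p+1}$, the same holds for nearby sequences $(t'_i)$, and the two images are then at distance at most $\max_{i\leq p}|t_i-t'_i|$. By \eqref{polar} and Proposition \ref{sample}, it follows that $(\tau/N)^q$ converges in law to $(\cA_\ga)^q$ for every $q$.

Let $H$ be $1$-Lipschitz for $\rho$. Since $\rho\leq1$, Lemma \ref{approx}, applied conditionally on $\tau/N$ and on $\cA_\ga$, gives
\[
\limsup_{N\to\infty}\left|\bE_x[H(\tau_{(N)})]-\bE[H(\cA_\ga\cap[0,1])]\right|\leq2\gd+2(1+q)e^{-q\gd}.
\]
Let $q\to\infty$ and then $\gd\searrow0$. Bounded Lipschitz functions determine convergence in law, so the theorem is proved.
\end{proof}

\section{Asymptotics of the Markov renewal function.}\label{s3}

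\begin{proof}[Proof of Theorem \ref{green}]
Write $\|\cdot\|$ for the total variation norm. We use Doeblin's classical contraction. By \eqref{doeblin}, every signed measure $\gamma$ of total mass zero satisfies $\|\gamma R\|=\|\gamma(R-\gep\nu)\|\leq(1-\gep)\|\gamma\|$. This gives the existence and uniqueness of $\Pi$, and also $\gep\|\gamma\|\leq\|\gamma-\gamma R\|$.

Take $\gamma:=m^x_\gl-m^x_\gl(\cE)\Pi$. Then
\[
(\gamma-\gamma R)(dy)=\gd_x(dy)-\sum_{k\geq0}\bE_x\left[e^{-\gl\tau_k}-e^{-\gl\tau_{k+1}};\,J_{k+1}\in dy\right],
\]
which by \eqref{tele} is a difference of two probability measures. Hence
\begin{equation}\label{flat}
\|m^x_\gl-m^x_\gl(\cE)\Pi\|\leq2/\gep\quad\text{for every }\gl>0.
\end{equation}
As $\gl\searrow0$ we have $\sup_y\psi_y(\gl)\to0$, so \eqref{tele} and \eqref{flat} give $m^x_\gl(\cE)\int\psi_y(\gl)\Pi(dy)\to1$. By linearity we may assume $f\geq1$. Lemma \ref{abel} and \eqref{flat} then yield
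\[
\sum_{k\geq0}\bE_x[f(J_k)e^{-\gl\tau_k}]=m^x_\gl(f)\sim\frac{\Pi(f)}{\Gamma(1-\ga)\Pi(c)}\,\frac{1}{\gl^\ga L(1/\gl)}.
\]
We conclude with Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT87}: a measure on $[0,\infty)$ whose Laplace transform is equivalent to $C\gl^{-\ga}/L(1/\gl)$ gives $[0,n]$ a mass equivalent to $Cn^\ga/(\Gamma(1+\ga)L(n))$. The term $k=0$ is negligible.
\end{proof}

\section{Application to the strip wetting model.}\label{s4}

\subsection{Estimates on the free process.}

We use two classical facts about centered random walks with finite variance and a density.
\begin{itemize}
\item There are a positive nondecreasing function $V$ on $(a,\infty)$ and a constant $C$ such that, for every $u>a$,
\begin{equation}\label{kozlov}
\lim_{n\to\infty}\sqrt n\,\bP_u[T>n]=V(u),\qquad\sup_n\sqrt n\,\bP_u[T>n]\leq C(1+u-a).
\end{equation}
See \cite{Ko76}, or \cite[Lemma 2.1]{AGKV05}.
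\item The first descending ladder height $H^->0$ has finite mean. As $u\to\infty$, the law of $a-S_T$ under $\bP_u$ converges weakly to the law with density $\bP[H^->t]/\bE[H^-]$ on $(0,\infty)$, by the renewal theorem. See \cite[XI.4 and XVIII.5]{Fe71}.
\end{itemize}
The function $v$ is bounded and has only two discontinuities, so the second fact gives
\begin{equation}\label{kappa}
G(u):=\bE_u[v(S_T)]\to\kappa:=\int_0^a v(a-t)\frac{\bP[H^->t]}{\bE[H^-]}\,dt>0\qquad\text{as }u\to\infty.
\end{equation}
For $x\in[0,a]$ and $n\geq0$, set $r_x(n):=\bE_x[v(S_T)\,|\,T>n]$.

\begin{lem}\label{walk}
There is a function $b$ on $[0,a]$, bounded away from $0$ and $\infty$, such that $\sqrt n\,\bP_x[T>n]\to b(x)$ and $r_x(n)\to\kappa$, both uniformly in $x\in[0,a]$. Moreover $\inf_{x,n}r_x(n)>0$.
\end{lem}

\begin{proof}
Let $b(x):=\bE_x[V(S_1);\,S_1>a]$. This function is nondecreasing, with $b(0)>0$ and $b(a)<\infty$. Conditioning on the first step and using \eqref{kozlov}, we get for $M>2a$
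\[
\begin{split}
\left|\sqrt n\,\bP_x[T>n+1]-b(x)\right|\leq{}&\|h\|_\infty\int_a^M\left|\sqrt n\,\bP_u[T>n]-V(u)\right|du\\
&+2C\,\bE[1+S_1;\,S_1>M-a].
\end{split}
\]
The right hand side does not depend on $x$, and it vanishes as $n\to\infty$ and then $M\to\infty$. This is the first claim.

Next, for fixed $M$, the Markov property gives
\[
\bP_x[T>n,\ S_n\leq M]\leq\bP_x[T>\lfloor n/2\rfloor]\ \sup_z\bP_z[a<S_{\lceil n/2\rceil}\leq M].
\]
The supremum tends to $0$ by the central limit theorem. With the first claim, this shows that $\bP_x[S_n\leq M\,|\,T>n]\to0$ uniformly in $x$. Since $r_x(n)=\bE_x[G(S_n)\,|\,T>n]$ for $n\geq1$ and $G$ is bounded, the second claim follows from \eqref{kappa}.

Finally, choose $n_0$ such that $r_x(n)\geq\kappa/2$ for all $n\geq n_0$ and all $x$, and such that $\inf_x\bP_x[T>n_0]>0$. For $n\leq n_0$ we then have $r_x(n)\geq\bE_x[v(S_T);\,T>n_0]\geq\frac\kappa2\inf_y\bP_y[T>n_0]$.
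\end{proof}

\subsection{Proof of Theorem \ref{wet}.}

As in \cite{So13}, we tilt the excursion kernel by $v$. On $\cE=[0,a]$, let
\begin{equation}
K_{x,dy}(n):=e^{\gb_c}\,\bP_x[T=n,\ S_T\in dy]\,\frac{v(y)}{v(x)}.
\end{equation}
This kernel has total mass one by \eqref{eigen}. Let $\bQ_x$ be the law of the associated Markov renewal process. Then
\begin{equation}\label{tail}
\bQ_x[\tau_1>n]=e^{\gb_c}\,\bP_x[T>n]\,\frac{r_x(n)}{v(x)}.
\end{equation}
By Lemma \ref{walk}, Assumption \ref{as} holds with $\ga=1/2$, $L=1$ and $c=e^{\gb_c}\kappa b/v$. So $\tau_{(N)}$ converges in law under $\bQ_0$ to $\cA_{1/2}\cap[0,1]$, by Theorem \ref{main}.

A nonnegative path that is outside the strip lies above $a$. Hence, under $\bP_{N,a,\gb_c}$, the probability that the contacts occur exactly at times $0=t_0<\cdots<t_k\leq N$, at heights $y_0=0,dy_1,\ldots,dy_k$, is
\[
\frac{1}{Z_{N,a,\gb_c}}\Big(\prod_{i=1}^k e^{\gb_c}\,\bP_{y_{i-1}}[T=t_i-t_{i-1},\ S_T\in dy_i]\Big)\bP_{y_k}[T>N-t_k].
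\]
By \eqref{tail}, the probability under $\bQ_0$ of the same renewals and states in $[0,N]$ is this expression multiplied by $Z_{N,a,\gb_c}\,e^{\gb_c}\,r_{y_k}(N-t_k)/v(0)$. The first law therefore has a density with respect to the second, proportional to
\[
W_N:=\frac{1}{r_{J_\ell}(N-\tau_\ell)},\qquad\text{where }\ell:=\max\{k,\ \tau_k\leq N\}.
\]
Under $\bQ_0$, the variable $\tau_\ell/N=\max\tau_{(N)}$ converges in law to $\max(\cA_{1/2}\cap[0,1])$, which is almost surely smaller than $1$ by \eqref{polar}. So $N-\tau_\ell\to\infty$ in probability. By Lemma \ref{walk}, $W_N$ is uniformly bounded and tends to $1/\kappa$ in probability. The normalized density thus tends to $1$ in $L^1(\bQ_0)$, and the total variation distance between the two laws tends to $0$. This proves Theorem \ref{wet}.\qed

\end{document}
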